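\documentclass[11pt]{article}

\usepackage[margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm, amssymb, amsmath, esint}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Osc}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vT}{\vec{T}}
\newcommand{\vN}{\vec{N}}

\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large Edge states for the magnetic Laplacian: a short proof by Fourier series}
\end{center}
\begin{center}
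Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\textbf{Abstract:} We consider the Dirichlet Laplacian with constant magnetic field $\eps^{-2}$ in a bounded, simply connected planar domain of class $C^4$. The main theorem of Giunti and Vel\'azquez \cite{GV} describes each eigenfunction with energy between two Landau levels as a finite sum of half-plane waves, whose phases depend on the curvature of the boundary. We give an elementary proof, based on a Fourier series along the boundary and two choices of test function. It treats all the gaps at once and bounds the error by $C\eps$ in $L^2$. Two terms of the phase printed in \cite{GV} have to be corrected. We prove the theorem with the corrected phase and show that the printed one cannot hold.

\tableofcontents

\section{Introduction}

Let $\Omega\subseteq\R^2$ be a bounded, simply connected domain of class $C^4$, and let $a$ be a vector field on $\Omega$ with $\partial_1a_2-\partial_2a_1=1$. For small $\eps>0$ we consider the Hamiltonian
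\[
H_\eps:=-(\nabla+i\eps^{-2}a)\cdot(\nabla+i\eps^{-2}a)
\]
and its normalized Dirichlet eigenfunctions,
\begin{equation}\label{spectral}
H_\eps\Psi_\eps=\lambda_\eps\Psi_\eps\ \text{ in }\Omega,\qquad \Psi_\eps\in H^1_0(\Omega),\qquad \|\Psi_\eps\|_{L^2(\Omega)}=1 .
\end{equation}
In the whole plane, the spectrum of $\eps^2H_\eps$ is the set of Landau levels $\{1,3,5,\dots\}$. Eigenvalues in the gaps of this set are created by the boundary, and their eigenfunctions are called \textit{edge states}.

\bigskip

Giunti and Vel\'azquez \cite[Theorems 2.4 and 2.5]{GV} determined the shape of these states. If $\eps^2\lambda_\eps$ converges to a point of the $N$-th gap, then along a subsequence $\Psi_\eps$ is close to a combination of $N$ waves of the half-plane problem. The amplitude of each wave has constant modulus, and its argument turns at a rate proportional to the curvature. The error tends to zero in mean square, uniformly over all boundary arcs of length $2\eps$ if $N=1$, and of length $2M_\eps\eps$ with $M_\eps\to\infty$ if $N>1$.

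We deduce this result (Theorem \ref{t.main}) from one global estimate (Theorem \ref{t.rate}): the error is $O(\eps)$ in $L^2$ along the whole boundary. An error this small is negligible even if all of it lies over a single arc of length $\eps$. Hence no local analysis is needed, and the factor $M_\eps$ can be dropped for every $N$. Our hypotheses are those of \cite{GV}. Our phase differs from the printed one in two terms of order one, for the reasons given in Subsection \ref{s.comparison}.

\bigskip

The role of edge states in the quantum Hall effect was pointed out by Halperin \cite{Halperin}. For unbounded edges, De Bi\`evre and Pul\'e \cite{DBP} and Fr\"ohlich, Graf and Walcher \cite{FGW} proved that the states are extended. They rely, as we do, on the fact that the velocity along the edge has a sign. Buchendorfer and Graf \cite{BG} obtained the phase due to the curvature in a scattering problem.

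The proof in \cite{GV} blows up the eigenfunction at each boundary point. It then uses a Liouville theorem, a growth estimate for solutions in the half-plane, expansions to first and second order, and a compactness argument for the amplitudes. The same strategy is extended to magnetic interfaces in \cite{GV2}. The other closely related work is that of Fahs, Le Treust, Raymond and V\~u Ng\d{o}c \cite{FLRV}. For $C^\infty$ domains and Robin or Dirichlet conditions, they reduce $H_\eps$ microlocally to pseudodifferential operators on the boundary. This gives the spectrum in the gaps with multiplicities, which is more than we prove about eigenvalues, and they remark that their method can also describe the eigenspaces. The proof below needs no blow-up, no correctors and no pseudodifferential calculus, and it involves only first derivatives of $\Psi_\eps$.

\bigskip

Several of our ingredients are borrowed. The proof of localization is a weak-form version of the induction in \cite[Proposition 2.3]{GV}, which follows an idea of \cite{AC}. The gauge near the boundary is standard \cite{FH}, and we encode the flux in a Floquet condition as in \cite{FLRV}. Freezing the profile of a band at one wave number is the envelope function idea of \cite{LK}. Testing against a modulated wave is the oscillating test function method of homogenization, see for instance \cite{AP}. Our contribution is the observation that, on a closed boundary, these tools give a global bound strong enough to imply the local theorem.

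\section{Setting and main results}

\subsection{The half-plane model}

Separation of variables in the half-plane leads to the oscillators
\[
\Osc(k):=-\partial_\mu^2+(\mu+k)^2\quad\text{in }L^2(\R_+),\qquad k\in\R,
\]
with Dirichlet condition at $\mu=0$. Each has compact resolvent and simple eigenvalues $\nu_1(k)<\nu_2(k)<\cdots$. By analytic perturbation theory \cite[Chapter VII, \S\S3--4]{Kato}, the $\nu_l$ are analytic in $k$, and the real normalized eigenfunctions $H_l(k,\cdot)\in L^2(\R_+)$ can be chosen analytic in $k$. The next lemma collects the classical facts that we use. Its proof is recalled in Section \ref{s.aux}.

\begin{lem}\label{l.flat}
Let $j,l\geq1$.
\begin{itemize}
\item[(a)] The function $\nu_l$ maps $\R$ onto $(2l-1,\infty)$, and $\nu_l'(k)=2\int_0^\infty(\mu+k)H_l(k,\mu)^2\dd\mu>0$.
\item[(b)] For each $n$, the function $(1+\mu)^nH_l(k,\cdot)$ is bounded in $H^1(\R_+)$, locally uniformly in $k$. The map $k\mapsto H_l(k,\cdot)$ is locally Lipschitz for the norm $\|h'\|_{L^2}+\|(1+\mu)h\|_{L^2}$.
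\item[(c)] If $j\neq l$ and $\nu_j(k)=\nu_l(\tilde k)$, then $k\neq\tilde k$ and $\int_0^\infty(2\mu+k+\tilde k)H_j(k,\mu)H_l(\tilde k,\mu)\dd\mu=0$.
\end{itemize}
\end{lem}

The curvature enters our results through the coefficient
\begin{equation}\label{def.B}
B_l(k):=-\frac1{\nu_l'(k)}\int_0^\infty\mu(\mu+k)(\mu+2k)H_l(k,\mu)^2\dd\mu .
\end{equation}
It has the closed form $B_l(k)=\frac13(k^2-\nu_l(k))$. We check this in Section \ref{s.aux}, although the proofs do not use it.

\subsection{Main results}

We keep the setting of \cite{GV}. By scaling, we assume that $\partial\Omega$ has length $1$, and we work in the gauge
\[
a=(\partial_2\phi,-\partial_1\phi),\qquad -\Delta\phi=1\text{ in }\Omega,\qquad\phi=0\text{ on }\partial\Omega .
\]
Schauder theory gives $\phi\in C^3(\overline\Omega)$. Let $f:\T=\R/\Z\to\partial\Omega$ be a counterclockwise parametrization by arc length, $\vT=f'$ the tangent and $\vN$ the outer normal. The curvature is defined by $\vT'=\kappa\vN$, so that $\int_0^1\kappa=-2\pi$. We use the coordinates
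\[
x=f(\xi)-s\vN(\xi),\qquad(\xi,s)\in\T\times[0,s_0].
\]
Here $s_0$ is so small that this map is a diffeomorphism onto its image, $s$ equals the distance $d_{\partial\Omega}(x)$ to the boundary, and $s_0|\kappa|\leq\frac12$. When $\Psi_\eps$ is written in these coordinates, it is $1$-periodic in $\xi\in\R$ and is extended by zero to $s>s_0$. We set
\[
\alpha(\xi):=\partial_s\phi(\xi,0),\qquad K(\xi):=\int_0^\xi\kappa,\qquad
\theta_\eps(\xi,s):=\eps^{-2}\Bigl(-\int_0^\xi\alpha+\frac12\alpha'(\xi)s^2\Bigr).
\]
By the divergence theorem, $\int_0^1\alpha=|\Omega|$.

Throughout, $0<\eps\leq1$, the pair $(\Psi_\eps,\lambda_\eps)$ solves \eqref{spectral}, and
\begin{equation}\label{gap}
2N-1+\delta\leq\eps^2\lambda_\eps\leq2N+1-\delta
\end{equation}
for a fixed integer $N\geq1$ and a fixed $\delta>0$. By Lemma \ref{l.flat}(a), there are unique wave numbers $k_{l,\eps}$ with
\[
\nu_1(k_{1,\eps})=\dots=\nu_N(k_{N,\eps})=\eps^2\lambda_\eps .
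\]
The first statement says that $\Psi_\eps$ lives within a distance of order $\eps$ from the boundary.

\begin{prop}\label{p.loc}
For every integer $n\geq0$ there is $C=C(N,\delta,n)$ such that
\[
\|d_{\partial\Omega}^n\Psi_\eps\|_{L^2(\Omega)}+\eps\|d_{\partial\Omega}^n(\nabla+i\eps^{-2}a)\Psi_\eps\|_{L^2(\Omega)}\leq C\eps^n .
\]
\end{prop}

Our main estimate describes $\Psi_\eps$ inside this layer. The approximating function is not exactly periodic in $\xi$, so we let $\xi$ run over an interval that contains a copy of every boundary arc.

\begin{thm}\label{t.rate}
There are $C_{1,\eps},\dots,C_{N,\eps}\in\CC$ with $\sum_l|C_{l,\eps}|^2=1$ such that the function
\[
\Phi_\eps(\xi,s):=\sum_{l=1}^NC_{l,\eps}\,e^{i(\theta_\eps(\xi,s)+B_l(k_{l,\eps})K(\xi)-k_{l,\eps}\xi/\eps)}H_l\Bigl(k_{l,\eps},\frac s\eps\Bigr)
\]
satisfies
\begin{equation}\label{rate}
\Bigl(\int_{-1}^2\int_0^\infty\Bigl|\Psi_\eps-\frac1{\sqrt\eps}\Phi_\eps\Bigr|^2\dd s\dd\xi\Bigr)^{\frac12}\leq C(\Omega,N,\delta)\,\eps .
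\end{equation}
\end{thm}

It implies the theorem of Giunti and Vel\'azquez in the following form.

\begin{thm}\label{t.main}
Assume that $\eps^2\lambda_\eps\to\lambda\in(2N-1,2N+1)$, and define $k_{l,0}$ by $\nu_l(k_{l,0})=\lambda$. For every sequence $\eps\downarrow0$ there are a subsequence $\eps_j$ and constants $C_1,\dots,C_N\in\CC$ with $\sum_l|C_l|^2=1$ such that
\[
\Psi_{\mathrm{flat},\eps}(\xi,s):=\sum_{l=1}^NC_l\,e^{i(\theta_\eps(\xi,s)+B_l(k_{l,0})K(\xi)-k_{l,\eps}\xi/\eps)}H_l\Bigl(k_{l,\eps},\frac s\eps\Bigr)
\]
satisfies
\begin{equation}\label{local}
\lim_{j\to\infty}\ \sup_A\Bigl(\fint_A\int_0^\infty\Bigl|\Psi_{\eps_j}-\frac1{\sqrt{\eps_j}}\Psi_{\mathrm{flat},\eps_j}\Bigr|^2\dd s\dd\xi\Bigr)^{\frac12}=0 .
\end{equation}
The supremum is over all measurable sets $A\subseteq(-1,2)$ with $|A|\geq\eps_j$.
\end{thm}

With the corrections of Subsection \ref{s.comparison}, \cite[Theorem 2.4]{GV} is the case of $N=1$ and arcs $A$ of length $2\eps_j$, and \cite[Theorem 2.5]{GV} is the case of arcs of length $2M_{\eps_j}\eps_j$.

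As in \cite{GV}, the fact that $\Psi_\eps$ is single-valued constrains the eigenvalue. Let $\omega_\eps\in[0,1)$ be the fractional part of $|\Omega|/(2\pi\eps^2)$, and let
\[
\Lambda_\eps:=2\pi\eps(\Z-\omega_\eps).
\]

\begin{cor}\label{c.spectrum}
There are $l\leq N$ and $q\in\Lambda_\eps$ such that
\[
\bigl|\eps^2\lambda_\eps-\nu_l(q)+2\pi\eps\,\nu_l'(q)B_l(q)\bigr|\leq C(\Omega,N,\delta)\,\eps^2 .
\]
\end{cor}

For smooth domains this formula is contained in \cite{FLRV}. The converse statement, that each such value is close to an eigenvalue, rests on a separate quasimode construction and is not treated here.

\subsection{Main ideas in the proof of Theorem \ref{t.rate}}

In boundary coordinates and a suitable gauge, the eigenfunction solves the flat problem on a half-cylinder up to an error $O(\eps)$. The flat problem is diagonal in the basis $e^{-ik\xi/\eps}H_l(k,s/\eps)$ with $k\in\Lambda_\eps$. Since $\nu_l'>0$, Parseval's identity forces the coefficients to concentrate, in mean square, at distance $O(\eps)$ from the wave numbers $k_{l,\eps}$. In other words, up to an error $O(\eps)$ the eigenfunction is a sum of $N$ half-plane waves with amplitudes $F_l(\xi)$ that are bounded in $H^1$.

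We then test the equation with the $l$-th wave times an arbitrary function of $\xi$. The other waves drop out of the flat term by Lemma \ref{l.flat}(c), and out of the curvature term because they oscillate. What remains is the equation $F_l'=iB_l\kappa F_l$, with an error $O(\eps)$ in $H^{-1}$. Integrating it gives \eqref{rate}.

\subsection{Two corrections to the phase}\label{s.comparison}

We refer to the arXiv version of \cite{GV}. We have chosen the orientation and the sign of $\alpha$ for which the terms of order $\eps^{-2}$ and $\eps^{-1}$ in its phase are correct. Two differences with Theorem \ref{t.main} remain.
\begin{itemize}
\item[(i)] The phase in \cite{GV} has an additional term $\omega_\eps\xi$. The corresponding change $\eps^2\omega_\eps$ in the potential is treated as a remainder in \cite[Lemma 3.1]{GV}, but it acts at the same order as the curvature. The number $\omega_\eps$ belongs in the lattice $\Lambda_\eps$ instead.
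\item[(ii)] The coefficient in \cite{GV}, which we call $\tilde B_l$, has the weight $\mu((\mu+k)^2+k^2)$ in place of $\mu(\mu+k)(\mu+2k)$. This comes from the term $2i\kappa\mu^2\partial_\theta$ in \cite[Lemma 3.2]{GV}, where the factor should be $3$. Formula \eqref{def.B} agrees with the subprincipal symbol in \cite{FLRV}.
\end{itemize}

The statement is false with the printed phase. Indeed, let $N=1$ and suppose that it holds along some sequence. Pass to a subsequence along which \eqref{local} holds and $\omega_\eps\to\omega\geq0$. The two approximations are then asymptotically equal in $L^2((0,1)\times\R_+)$. Hence $e^{i(\omega\xi+bK(\xi))}$ is constant, where
\[
b:=\tilde B_1(k_{1,0})-B_1(k_{1,0})=\frac{k_{1,0}}{\nu_1'(k_{1,0})}\int_0^\infty\mu^2H_1(k_{1,0},\mu)^2\dd\mu .
\]
Thus $\omega+b\kappa\equiv0$, and integration gives $\omega=2\pi b$. However, $\lambda<3=\nu_1(0)$ implies $k_{1,0}<0$ and so $b<0$, a contradiction. The same argument shows that (ii) is needed even after (i) is made, and that once (ii) is made, (i) is needed unless $\omega_\eps\to0$ along the sequence.

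\subsection{Notation}

The constants implied by $\lesssim$, $\gtrsim$ and $O(\cdot)$ depend only on $\Omega$, $N$, $\delta$, and on the exponent $n$ when one is present. The symbol $\fint$ denotes an average. In the proofs we abbreviate
\[
\Psi=\Psi_\eps,\qquad E=\eps^2\lambda_\eps,\qquad k_l=k_{l,\eps},\qquad h_l=H_l(k_l,\cdot),\qquad B_l=B_l(k_l).
\]
Since $E$ ranges over the compact interval \eqref{gap}, Lemma \ref{l.flat} gives, for $j,l\leq N$,
\begin{equation}\label{uniform}
|k_l|\lesssim1,\qquad\nu_l'\gtrsim1\ \text{ on }[k_l-1,k_l+1],\qquad|k_j-k_l|\gtrsim1\ \text{ if }j\neq l .
\end{equation}

\section{Proof of Proposition \ref{p.loc} and of Theorem \ref{t.rate}}

Let $P:=-i\eps\nabla+\eps^{-1}a$, so that $P^2=\eps^2H_\eps$, and let
\[
Q(\psi,z):=\int_\Omega\bigl(P\psi\cdot\overline{Pz}-E\psi\bar z\bigr)\dd x .
\]
By \eqref{spectral}, $Q(\Psi,\cdot)$ vanishes on $H^1_0(\Omega)$. If $w$ is real and Lipschitz, $z$ is of class $H^1$ and $wz\in H^1_0(\Omega)$, the product rule therefore gives
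\begin{equation}\label{commutator}
Q(w\Psi,z)=Q(w\Psi,z)-Q(\Psi,wz)=-i\eps\int_\Omega\nabla w\cdot\bigl(\Psi\,\overline{Pz}+\bar z\,P\Psi\bigr)\dd x .
\end{equation}

\begin{proof}[Proof of Proposition \ref{p.loc}]
The statement is gauge invariant and $\Omega$ is simply connected, so in this proof we may take $a=(0,x_1)$. Let $L$ be the operator $P^2$ in $L^2(\R^2)$, whose spectrum is $\{1,3,5,\dots\}$. Write $\|\cdot\|$ for $L^2$-norms, and put $t:=d_{\partial\Omega}/\eps$ and $X_n:=\|t^n\Psi\|+\|t^nP\Psi\|$. Since $X_0=1+\sqrt E$, it suffices to show that $X_n\lesssim X_{n-1}$ for $n\geq1$.

Extend $\psi:=t^n\Psi$ by zero to $\R^2$ and set $z:=L(L-E)^{-1}\psi$. By \eqref{gap} and the spectral theorem,
\[
Q(\psi,z)=\|P\psi\|^2,\qquad\|z\|\leq\|Pz\|\lesssim\|P\psi\| .
\]
We apply \eqref{commutator} with $w=t^n$, which vanishes on $\partial\Omega$ and satisfies $\eps|\nabla w|\leq nt^{n-1}$. This gives $\|P\psi\|\lesssim X_{n-1}$. Finally, $\|t^n\Psi\|\leq\|P\psi\|$ because $L\geq1$, and $\|t^nP\Psi\|\leq\|P\psi\|+nX_{n-1}$ by the product rule.
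\end{proof}

\subsection{The eigenvalue problem in curvilinear coordinates}

Let $J:=1+\kappa(\xi)s$, so that $\partial_\xi x=J\vT$ and $\partial_sx=-\vN$. The frame $(\vT,-\vN)$ is positively oriented. Hence the components of the potential satisfy
\[
a_\xi:=a\cdot\partial_\xi x=J\partial_s\phi,\qquad a_s:=a\cdot\partial_sx=-J^{-1}\partial_\xi\phi,\qquad\partial_\xi a_s-\partial_sa_\xi=J .
\]
The function $g(\xi,s):=\int_0^\xi\alpha+\int_0^sa_s(\xi,\sigma)\dd\sigma$ on $\R\times[0,s_0]$ has the properties
\begin{equation}\label{gauge}
a_s-\partial_sg=0,\qquad a_\xi-\partial_\xi g=-s-\tfrac12\kappa s^2,\qquad g(\xi+1,s)=g(\xi,s)+|\Omega| .
\end{equation}
For the second identity, note that both sides vanish at $s=0$ and have $s$-derivative $-J$. Moreover, $a_s=-\alpha's+O(s^2)$ because $\phi\in C^3$, and so
\begin{equation}\label{taylor}
-\eps^{-2}g=\theta_\eps+O(\eps^{-2}s^3).
\end{equation}
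Fix a smooth function $\eta=\eta(s)\in[0,1]$, equal to $1$ for $s\leq s_0/3$ and to $0$ for $s\geq s_0/2$. We also regard it as a function on $\Omega$. We shall study
\[
u(\xi,\mu):=\sqrt\eps\,\bigl(e^{ig/\eps^2}\eta\Psi\bigr)(\xi,\eps\mu),\qquad(\xi,\mu)\in\R\times\R_+ .
\]

Let $I$ be any interval of length $1$. From now on, $\|\cdot\|$ and $\iint$ denote the $L^2$-norm and the integral over $I\times\R_+$. Put $D:=i\eps\partial_\xi+\mu$. Let $V$ be the space of functions $v$ on $\R\times\R_+$ with $\|v\|<\infty$ and
\begin{equation}\label{def.V}
v(\xi+1,\mu)=e^{2\pi i\omega_\eps}v(\xi,\mu),\qquad\|v\|_V^2:=\|\partial_\mu v\|^2+\|Dv\|^2<\infty,\qquad v(\cdot,0)=0 .
\end{equation}
The flat form and its first correction are
\begin{align*}
Q_0(u,v)&:=\iint\bigl(\partial_\mu u\,\overline{\partial_\mu v}+Du\,\overline{Dv}-Eu\bar v\bigr),\\
Q_1(u,v)&:=\iint\kappa\Bigl(\mu\bigl(\partial_\mu u\,\overline{\partial_\mu v}-Du\,\overline{Dv}-Eu\bar v\bigr)+\frac{\mu^2}2\bigl(Du\,\bar v+u\,\overline{Dv}\bigr)\Bigr).
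\end{align*}
On $V$, none of these quantities depends on the choice of $I$.

\begin{lem}\label{l.equation}
The function $u$ belongs to $V$, and for every $n$
\begin{equation}\label{weights}
\|u\|^2=1+O(\eps),\qquad\bigl\|(1+\mu)^n(|u|+|\partial_\mu u|+|Du|)\bigr\|\lesssim1 .
\end{equation}
For every $v\in V$,
\begin{equation}\label{equation}
|Q_0(u,v)+\eps Q_1(u,v)|\lesssim\eps^2\|v\|_V,\qquad|Q_1(u,v)|\lesssim\|v\|_V .
\end{equation}
\end{lem}

\begin{proof}
For $v\in V$, set $z:=\eps^{-1/2}e^{-ig/\eps^2}v(\xi,s/\eps)$. By \eqref{gauge}, this function is single-valued on the layer $\{s<s_0\}$, and
\[
Pz=\eps^{-1/2}e^{-ig/\eps^2}\bigl(-J^{-1}D_\eps v\,\vT+i\partial_\mu v\,\vN\bigr),\qquad D_\eps:=D+\tfrac12\eps\kappa\mu^2 .
\]
The same formula holds with $(\eta\Psi,u)$ in place of $(z,v)$, and $\mathrm{d}x=\eps J\dd\xi\dd\mu$. Proposition \ref{p.loc} thus bounds $u$, $\partial_\mu u$ and $D_\eps u$ with any polynomial weight, and hence also $Du$. It also gives $\|u\|^2=\int_\Omega J^{-1}\eta^2|\Psi|^2=1+O(\eps)$, since $|J^{-1}\eta^2-1|\lesssim d_{\partial\Omega}$. This proves \eqref{weights}, and the bound on $Q_1$ follows.

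The change of variables also yields
\[
Q(\eta\Psi,z)=\iint\bigl(J\,\partial_\mu u\,\overline{\partial_\mu v}+J^{-1}D_\eps u\,\overline{D_\eps v}-EJu\bar v\bigr).
\]
On the support of $u$ we have $J=1+\eps\kappa\mu$ and $J^{-1}=1-\eps\kappa\mu+O(\eps^2\mu^2)$. So the right-hand side differs from $Q_0(u,v)+\eps Q_1(u,v)$ by at most a constant times
\[
\eps^2\iint(1+\mu)^4(|u|+|Du|)(|v|+|Dv|)\lesssim\eps^2\|v\|_V .
\]
Here and for $Q_1$ we used $\|v\|\leq\|v\|_V$, see \eqref{parseval} below. We estimate the left-hand side by \eqref{commutator} with $w=\eta$. On the support of $\nabla\eta$, the $L^2$-norms of $\Psi$ and $P\Psi$ are $O(\eps^2)$ by Proposition \ref{p.loc}. Those of $z$ and $Pz$ are $O(\eps^{-1}\|v\|_V)$, because $\eps\mu^2\lesssim\eps^{-1}$ there. Therefore $|Q(\eta\Psi,z)|\lesssim\eps^2\|v\|_V$.
\end{proof}

The exponentials $e^{-ik\xi/\eps}$ that obey the Floquet condition in \eqref{def.V} are those with $k\in\Lambda_\eps$, and $D$ acts on them as multiplication by $\mu+k$. Hence the functions
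\[
e_{l,k}(\xi,\mu):=e^{-ik\xi/\eps}H_l(k,\mu),\qquad l\geq1,\quad k\in\Lambda_\eps,
\]
form an orthonormal basis of $L^2(I\times\R_+)$, and
\begin{equation}\label{parseval}
\Bigl\|\sum_{l,k}c_{l,k}e_{l,k}\Bigr\|_V^2=\sum_{l,k}\nu_l(k)|c_{l,k}|^2\geq\sum_{l,k}|c_{l,k}|^2 .
\end{equation}
The space $V$ consists of the series for which the middle sum is finite.

\subsection{Proof of Theorem \ref{t.rate}}

For $l\leq N$, let $W_l(\xi,\mu):=e^{-ik_l\xi/\eps}h_l(\mu)$ be the half-plane waves of energy $E$. They satisfy
\begin{equation}\label{waves}
DW_l=(\mu+k_l)W_l,\qquad(-\partial_\mu^2+D^2)W_l=EW_l .
\end{equation}
The theorem follows from two statements, each obtained from one choice of $v$ in \eqref{equation}. The first produces the amplitudes and the second identifies them.

\begin{prop}\label{p.amplitudes}
There are $F_1,\dots,F_N\in C^\infty(\R)$ with $F_lW_l\in V$ such that, for every interval $I$ of length $1$,
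\[
\Bigl\|u-\sum_{l=1}^NF_lW_l\Bigr\|_V\lesssim\eps,\qquad\sum_{l=1}^N\|F_l\|_{L^2(I)}^2=1+O(\eps),\qquad\|F_l'\|_{L^2(I)}\lesssim1 .
\]
\end{prop}

\begin{lem}\label{l.transport}
There are $C_{1,\eps},\dots,C_{N,\eps}\in\CC$ with $\sum_l|C_{l,\eps}|^2=1$ such that
\[
\|F_l-C_{l,\eps}e^{iB_lK}\|_{L^2(-1,2)}\lesssim\eps,\qquad l=1,\dots,N .
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{t.rate}]
Put $s=\eps\mu$. With errors measured in $L^2((-1,2)\times\R_+,\mathrm{d}\xi\dd\mu)$, we have
\[
\sqrt\eps\,\Psi=e^{-ig/\eps^2}u+O(\eps)=e^{i\theta_\eps}u+O(\eps)=e^{i\theta_\eps}\sum_{l=1}^NC_{l,\eps}e^{iB_lK}W_l+O(\eps).
\]
The first equality removes the cut-off by Proposition \ref{p.loc}. The second holds because the two phases differ by $O(\eps\mu^3)$, by \eqref{taylor}, and $\|\mu^3u\|\lesssim1$. The third combines Proposition \ref{p.amplitudes} with Lemma \ref{l.transport}. Returning to the variable $s$ gives \eqref{rate}.
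\end{proof}

\begin{proof}[Proof of Proposition \ref{p.amplitudes}]
Expand $u=\sum c_{l,k}e_{l,k}$ and choose
\[
v:=\sum_{l,k}\Bigl(1-\frac E{\nu_l(k)}\Bigr)c_{l,k}e_{l,k}\in V .
\]
By \eqref{parseval} we have $Q_0(u,v)=\|v\|_V^2$, while \eqref{equation} gives $|Q_0(u,v)|\lesssim\eps\|v\|_V$. Therefore
\begin{equation}\label{key}
\|v\|_V^2=\sum_{l,k}\frac{(\nu_l(k)-E)^2}{\nu_l(k)}|c_{l,k}|^2\lesssim\eps^2 .
\end{equation}
Let $S$ be the finite set of indices $(l,k)$ with $l\leq N$ and $|k-k_l|\leq1$. On $S$, \eqref{uniform} gives $\nu_l(k)\lesssim1$ and $|\nu_l(k)-E|\gtrsim|k-k_l|$. Off $S$ we have $|\nu_l(k)-E|\gtrsim1$. This follows from \eqref{uniform} and monotonicity if $l\leq N$, and from $\nu_l>2N+1$ if $l>N$. As $E\lesssim1$, it implies that $|\nu_l(k)-E|\gtrsim\nu_l(k)$ off $S$. Thus \eqref{key} yields
\begin{equation}\label{split}
\sum_{(l,k)\in S}|k-k_l|^2|c_{l,k}|^2+\sum_{(l,k)\notin S}\nu_l(k)|c_{l,k}|^2\lesssim\eps^2 .
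\end{equation}
We define
\[
F_l(\xi):=\sum_{k:\,(l,k)\in S}c_{l,k}\,e^{-i(k-k_l)\xi/\eps}.
\]
Parseval's identity, \eqref{split} and \eqref{weights} give $\|F_l'\|_{L^2(I)}\lesssim1$ and $\sum_l\|F_l\|^2_{L^2(I)}=\|u\|^2+O(\eps^2)=1+O(\eps)$. Moreover $F_lW_l\in V$, and
\[
u-\sum_{l=1}^NF_lW_l=\sum_{(l,k)\notin S}c_{l,k}e_{l,k}+\sum_{l=1}^N\ \sum_{k:\,(l,k)\in S}c_{l,k}\,e^{-ik\xi/\eps}\bigl(H_l(k,\mu)-H_l(k_l,\mu)\bigr).
\]
The first sum is $O(\eps)$ in $V$ by \eqref{split}. For fixed $l$, the terms of the last sum are orthogonal in $V$ and have norm $O(|k-k_l||c_{l,k}|)$ by Lemma \ref{l.flat}(b). By \eqref{split}, this sum is $O(\eps)$ in $V$ as well.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.transport}]
Since $D(F_jW_j)=(\mu+k_j)F_jW_j+i\eps F_j'W_j$, Proposition \ref{p.amplitudes} shows that, in $L^2(I\times\R_+)$,
\begin{equation}\label{expansion}
u=\sum_jF_jW_j+O(\eps),\quad\ \partial_\mu u=\sum_jF_j\partial_\mu W_j+O(\eps),\quad\ Du=\sum_j(\mu+k_j)F_jW_j+O(\eps).
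\end{equation}
Fix $l\leq N$ and $\chi\in H^1_0(I)$ with $\|\chi\|_{H^1(I)}\leq1$. We choose the function $v\in V$ that equals $\chi W_l$ on $I\times\R_+$. Then $\|v\|_V\lesssim1$ and $Dv=(\mu+k_l)v+i\eps\chi'W_l$. In the error terms below, all powers of $\mu$ are absorbed by $h_l$ and $h_l'$, by Lemma \ref{l.flat}(b).

\medskip

\noindent\emph{Step 1. The flat term.} The function $\bar\chi u$ vanishes on the boundary of $I\times\R_+$. By \eqref{waves} and an integration by parts over this set, $Q_0(\bar\chi u,W_l)=0$. As in \eqref{commutator}, it follows that
\[
Q_0(u,v)=Q_0(u,\chi W_l)-Q_0(\bar\chi u,W_l)=-i\eps\iint\bar\chi'\bigl(Du+(\mu+k_l)u\bigr)\overline{W_l}.
\]
We insert \eqref{expansion}. The $j$-th wave comes with the factor $\int_0^\infty(2\mu+k_j+k_l)h_jh_l\dd\mu$. By Lemma \ref{l.flat}, this is $0$ if $j\neq l$ and $\nu_l'(k_l)$ if $j=l$. Hence
\begin{equation}\label{Q0}
Q_0(u,v)=-i\eps\,\nu_l'(k_l)\int_IF_l\bar\chi'\dd\xi+O(\eps^2).
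\end{equation}

\noindent\emph{Step 2. The curvature term.} Inserting \eqref{expansion} into $Q_1$, we get
\[
Q_1(u,v)=\sum_{j=1}^N\beta_{jl}\int_I\kappa F_j\bar\chi\,e^{i(k_l-k_j)\xi/\eps}\dd\xi+O(\eps),
\]
with the bounded constants
\[
\beta_{jl}:=\int_0^\infty\Bigl(\mu h_j'h_l'-\mu\bigl((\mu+k_j)(\mu+k_l)+E\bigr)h_jh_l+\frac{\mu^2}2(2\mu+k_j+k_l)h_jh_l\Bigr)\dd\mu .
\]
The function $\kappa F_j\bar\chi$ vanishes at the ends of $I$, and its derivative is bounded in $L^1(I)$. By \eqref{uniform} and one integration by parts, the terms with $j\neq l$ are therefore $O(\eps)$. For $j=l$, we test $\Osc(k_l)h_l=Eh_l$ with $\mu h_l$ and use $\int_0^\infty h_lh_l'=0$. This gives $\int_0^\infty\mu((h_l')^2-Eh_l^2)=-\int_0^\infty\mu(\mu+k_l)^2h_l^2$. So, by \eqref{def.B},
\[
\beta_{ll}=\int_0^\infty\bigl(\mu^2(\mu+k_l)-2\mu(\mu+k_l)^2\bigr)h_l^2\dd\mu=\nu_l'(k_l)B_l ,
\]
and we conclude that
\begin{equation}\label{Q1}
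Q_1(u,v)=\nu_l'(k_l)B_l\int_I\kappa F_l\bar\chi\dd\xi+O(\eps).
\end{equation}

\noindent\emph{Step 3. Conclusion.} We insert \eqref{Q0} and \eqref{Q1} into \eqref{equation} and divide by $\eps\nu_l'(k_l)$. By homogeneity,
\[
\Bigl|\int_IF_l\,(-i\bar\chi'+B_l\kappa\bar\chi)\dd\xi\Bigr|\lesssim\eps\|\chi\|_{H^1(I)}\qquad\text{for all }\chi\in H^1_0(I).
\]
With $G_l:=e^{-iB_lK}F_l$ and $\chi=e^{iB_lK}\zeta$, this reads $|\int_IG_l\bar\zeta'|\lesssim\eps\|\zeta'\|_{L^2(I)}$ for all $\zeta\in H^1_0(I)$. The choice $\zeta'=G_l-\fint_IG_l$ gives
\[
\Bigl\|G_l-\fint_IG_l\Bigr\|_{L^2(I)}\lesssim\eps .
\]
Cover $(-1,2)$ by five intervals of length $1$ such that consecutive ones overlap by one half. The five averages of $G_l$ differ by $O(\eps)$, so $G_l$ is within $O(\eps)$ of a constant $C_{l,\eps}$ in $L^2(-1,2)$. Proposition \ref{p.amplitudes} gives $\sum_l|C_{l,\eps}|^2=1+O(\eps)$. Changing the constants by $O(\eps)$, we can make this sum equal to $1$.
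\end{proof}

\section{Proof of Theorem \ref{t.main} and Corollary \ref{c.spectrum}}

\begin{proof}[Proof of Theorem \ref{t.main}]
Condition \eqref{gap} holds for some $\delta>0$ and all small $\eps$, and $k_{l,\eps}\to k_{l,0}$. Choose a subsequence along which the unit vectors $(C_{l,\eps})_l\in\CC^N$ of Theorem \ref{t.rate} converge to some $(C_l)_l$. Since the $H_l$ are normalized, for every $\xi\in(-1,2)$ we have
\[
\Bigl(\frac1\eps\int_0^\infty|\Phi_\eps-\Psi_{\mathrm{flat},\eps}|^2\dd s\Bigr)^{\frac12}\lesssim r_\eps:=\sum_{l=1}^N\bigl(|C_{l,\eps}-C_l|+|B_l(k_{l,\eps})-B_l(k_{l,0})|\bigr).
\]
Together with \eqref{rate}, this gives for $|A|\geq\eps$
\[
\Bigl(\fint_A\int_0^\infty\Bigl|\Psi_\eps-\frac1{\sqrt\eps}\Psi_{\mathrm{flat},\eps}\Bigr|^2\dd s\dd\xi\Bigr)^{\frac12}\lesssim\frac\eps{\sqrt{|A|}}+r_\eps\leq\sqrt\eps+r_\eps .
\]
The right-hand side tends to zero along the subsequence.
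\end{proof}

\begin{proof}[Proof of Corollary \ref{c.spectrum}]
Choose $l$ with $|C_{l,\eps}|^2\geq1/N$. Since $F_lW_l\in V$, we have $F_l(\xi+1)=e^{i(2\pi\omega_\eps+k_l/\eps)}F_l(\xi)$. On the other hand, $K(\xi+1)=K(\xi)-2\pi$. Comparing the estimate of Lemma \ref{l.transport} on $(0,1)$ and on $(1,2)$, we obtain
\[
\bigl|e^{i(2\pi\omega_\eps+k_l/\eps)}-e^{-2\pi iB_l}\bigr|\lesssim\eps .
\]
Hence $k_l=q-2\pi\eps B_l(k_l)+O(\eps^2)=q-2\pi\eps B_l(q)+O(\eps^2)$ for some $q\in\Lambda_\eps$. The claim follows by expanding $E=\nu_l(k_l)$ around $q$.
\end{proof}

\section{Auxiliary results on the oscillators}\label{s.aux}

In this section $\|\cdot\|$ is the norm of $L^2(\R_+)$, and we write $h=H_l(k,\cdot)$, $\nu=\nu_l(k)$ and $y=\mu+k$. Thus $h''=(y^2-\nu)h$ and $h(0)=0$.

\begin{proof}[Proof of Lemma \ref{l.flat}]
We start with (b). Testing the equation with $w^2h$, where $w=\min(1+\mu,R)^n$, gives
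\[
\|(wh)'\|^2+\|ywh\|^2=\nu\|wh\|^2+\|w'h\|^2 .
\]
The weighted bounds follow by induction on $n$, letting $R\to\infty$ at each step. Next, let $\tilde h=H_l(\tilde k,\cdot)$ with $\tilde k$ near $k$. We have
\begin{equation}\label{difference}
\Osc(k)-\Osc(\tilde k)=(k-\tilde k)(2\mu+k+\tilde k).
\end{equation}
Hence $\Osc(k)(h-\tilde h)=\nu_l(k)h-\nu_l(\tilde k)\tilde h-(k-\tilde k)(2\mu+k+\tilde k)\tilde h$. Both this function and $h-\tilde h$ are $O(|k-\tilde k|)$ in $L^2$, locally uniformly in $k$. Taking their scalar product gives the Lipschitz bound.

For (a), the formula for $\nu_l'$ is the Feynman--Hellmann formula. Since $2yh^2$ is the derivative of $(y^2-\nu)h^2-(h')^2$, we get $\nu_l'(k)=h'(0)^2$. This is positive because $h(0)=0$ and $h\not\equiv0$. For $k\geq0$ we have $\nu_l(k)\geq k^2$. Finally, $\Osc(k)$ is the Dirichlet oscillator $-\partial_y^2+y^2$ on $(k,\infty)$. By the min-max principle, as $k\to-\infty$ its $l$-th eigenvalue decreases to the $l$-th eigenvalue on the whole line, which is $2l-1$.

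For (c), we have $k\neq\tilde k$ because the eigenvalues are simple. The matrix element of the left-hand side of \eqref{difference} between $H_j(k,\cdot)$ and $H_l(\tilde k,\cdot)$ vanishes, since the two eigenvalues agree. Dividing by $k-\tilde k$ gives the claim. This is the usual flux orthogonality of the modes of a waveguide.
\end{proof}

The closed form of $B_l$ is a moment identity, of the kind known for the Neumann problem \cite{BS,FH}. Differentiation shows that
\[
\frac{\mathrm{d}}{\mathrm{d}\mu}\Bigl[(y^2+2\nu-3k^2)\bigl((y^2-\nu)h^2-(h')^2\bigr)+2yhh'-h^2\Bigr]=6y(y^2-k^2)h^2=6\mu(\mu+k)(\mu+2k)h^2 .
\]
The integral of the left-hand side over $\R_+$ is $2(\nu-k^2)h'(0)^2=2(\nu-k^2)\nu_l'(k)$. By \eqref{def.B}, it follows that $B_l(k)=\frac13(k^2-\nu_l(k))$.

\begin{thebibliography}{99}

\bibitem{AC} G. Allaire and C. Conca, \emph{Bloch wave homogenization and spectral asymptotic analysis}, J. Math. Pures Appl. 77 (1998), 153--208.

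\bibitem{AP} G. Allaire and A. Piatnitski, \emph{Homogenization of the Schr\"odinger equation and effective mass theorems}, Comm. Math. Phys. 258 (2005), 1--22.

\bibitem{BS} A. Bernoff and P. Sternberg, \emph{Onset of superconductivity in decreasing fields for general domains}, J. Math. Phys. 39 (1998), 1272--1284.

\bibitem{BG} C. Buchendorfer and G. M. Graf, \emph{Scattering of magnetic edge states}, Ann. Henri Poincar\'e 7 (2006), 303--333; arXiv:math-ph/0502026.

\bibitem{DBP} S. De Bi\`evre and J. V. Pul\'e, \emph{Propagating edge states for a magnetic Hamiltonian}, Math. Phys. Electron. J. 5 (1999), Paper 3.

\bibitem{FLRV} R. Fahs, L. Le Treust, N. Raymond and S. V\~u Ng\d{o}c, \emph{Boundary states of the Robin magnetic Laplacian}, Doc. Math. 29 (2024), 1157--1200; arXiv:2308.16817.

\bibitem{FH} S. Fournais and B. Helffer, \emph{Spectral Methods in Surface Superconductivity}, Birkh\"auser, 2010.

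\bibitem{FGW} J. Fr\"ohlich, G. M. Graf and J. Walcher, \emph{On the extended nature of edge states of quantum Hall Hamiltonians}, Ann. Henri Poincar\'e 1 (2000), 405--442.

\bibitem{GV} A. Giunti and J. J. L. Vel\'azquez, \emph{Edge states for the magnetic Laplacian in domains with smooth boundary}, SIAM J. Math. Anal. 53 (2021); arXiv:1912.07261. Statements and formulas are quoted from the arXiv version.

\bibitem{GV2} A. Giunti and J. J. L. Vel\'azquez, \emph{Edge states for generalized Iwatsuka models: magnetic fields having a fast transition across a curve}, arXiv:2109.09651.

\bibitem{Halperin} B. I. Halperin, \emph{Quantized Hall conductance, current-carrying edge states, and the existence of extended states in a two-dimensional disordered potential}, Phys. Rev. B 25 (1982), 2185--2190.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, second edition, Springer, 1976.

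\bibitem{LK} J. M. Luttinger and W. Kohn, \emph{Motion of electrons and holes in perturbed periodic fields}, Phys. Rev. 97 (1955), 869--883.

\end{thebibliography}

\end{document}
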